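\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{assu*}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\Hel}{\mathrm{Hel}}

\title{The condition-number exponent of splitting schemes\\ for the underdamped Langevin diffusion is $7/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

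\begin{document}
\maketitle

\begin{abstract}
For a smooth and strongly convex potential with condition number $\kappa$, the underdamped Langevin diffusion relaxes in a time of order $\sqrt\kappa$. We determine how much of this acceleration is kept by the unadjusted splitting integrators of molecular dynamics. Started from a Gaussian law at the mode, the standard OBABO scheme reaches a given total variation accuracy in $\kappa^{7/10}$ steps, up to logarithms and to a polynomial in the dimension and the inverse accuracy. No bound on third derivatives is needed. Conversely, every splitting scheme with a fixed time-step and friction needs $c\kappa^{7/10}$ steps, whatever its order, already in dimension one. Both results come from a sharp threshold. A time-step $\delta$ is admissible when the friction is above $\delta^{5/2}$, and below this level a numerical resonance produces a bias of order one.
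\end{abstract}

\section{Introduction}

Let $U$ be a potential on $\R^d$ and $H(x,v)=U(x)+|v|^2/2$. The underdamped Langevin diffusion with friction $\gamma>0$,
\begin{equation}\label{eq:langevin}
\dd X_t=V_t\,\dd t,\qquad \dd V_t=-\na U(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd B_t,
\end{equation}
preserves the probability measure $\pi\propto e^{-H}$, and is used to sample its marginal $\pi_1\propto e^{-U}$. In molecular dynamics it is simulated by splitting: free transport (A), the force (B) and the thermostat (O) are integrated exactly, one after the other \cite{BP,LM}.

Monmarch\'e \cite{Mon} proved non-asymptotic efficiency bounds for one such scheme, OBABO, when $mI_d\leqslant\na^2U\leqslant LI_d$. His proof and its refinements \cite{LPW,GLMM} use a parallel coupling with a friction of order $\sqrt L$. They give a number of steps which is at best linear in $\kappa=L/m$. However, the main advantage of \eqref{eq:langevin} over the overdamped diffusion appears at low friction. With $\gamma\asymp\sqrt m$ it converges at a rate of order $\sqrt m$ \cite{CLW,Lu}. This suggests that $\sqrt\kappa$ steps could be enough, which would be the analogue of Nesterov acceleration asked for in \cite{Ma}. Whether this gain survives discretization on the whole smooth and convex class is stated as an open question in \cite{BR2}.

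We settle the question for splitting schemes. Part of the gain survives, and the exact exponent is $7/10$. Here is a summary of the results; Section~\ref{sec:related} contains a more detailed comparison with earlier work.

\begin{itemize}
\item The unmodified OBABO chain, started near the mode, is accurate after $\kappa^{7/10}$ steps, up to logarithms and polynomial factors in $d$ and $1/\eps$ (Theorem~\ref{thm:upper}). Only the bounds on $\na^2U$ are assumed. The energy errors of the Verlet step then do not cancel along individual trajectories. We show that they cancel on average, by means of a velocity averaging estimate for the discrete chain.
\item For every splitting scheme, a friction much smaller than $\delta^{5/2}$ leads to a bias of order one on some well-conditioned target (Theorem~\ref{thm:bias}). The upper bound shows that the power $5/2$ is sharp.
\item Consequently every splitting scheme needs $c\kappa^{7/10}$ steps (Theorem~\ref{thm:lower}). This covers BAOAB, the other Strang splittings, and compositions of arbitrarily high order. Thus OBABO has the best possible exponent in this family. The lower bound concerns the same initial law as the upper bound, unlike the one of \cite{BR1}, which uses arbitrarily remote initial states.
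\end{itemize}

Section~\ref{sec:def} defines the schemes and the efficiency criterion, and Section~\ref{sec:main} states the results. The upper bound is proven in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. These two sections are independent.

\section{Definitions}\label{sec:def}

\subsection{Splitting schemes}

Fix a time-step $\delta>0$ and write $\sigma=\gamma\delta$. For $a,b\in\R$ and $o>0$, the elementary steps are
\[
\mathrm A_a:\ x\leftarrow x+a\delta v,\qquad
\mathrm B_b:\ v\leftarrow v-b\delta\na U(x),\qquad
\mathrm O_o:\ v\leftarrow e^{-o\sigma}v+\sqrt{1-e^{-2o\sigma}}\,G,
\]
where $G$ is a fresh standard Gaussian vector. A \emph{splitting scheme} is a fixed finite sequence of elementary steps in which the coefficients of each of the three kinds sum to one. Repeating it defines a Markov chain $(x_k,v_k)_{k\geqslant0}$. The OBABO scheme is $\mathrm O_{1/2}\mathrm B_{1/2}\mathrm A_1\mathrm B_{1/2}\mathrm O_{1/2}$. Its three middle steps form the Verlet map $\Phi$, and it costs one gradient per iteration.

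Let $x_\star$ be the minimizer of $U$. Unless stated otherwise,
\begin{equation}\label{eq:init}
(x_0,v_0)\sim\mathcal N(x_\star,L^{-1}I_d)\otimes\mathcal N(0,I_d).
\end{equation}
Replacing $(x,\delta,\gamma)$ by $(\sqrt Lx,\sqrt L\delta,\gamma/\sqrt L)$ reduces every statement to the case $L=1$.

\subsection{Distances and efficiency}

For non-negative densities, set $\|\mu-\nu\|_{TV}=\int|\mu-\nu|$ and $\Hel(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_{L^2}$. Both distances decrease when passing to marginals, and $\Hel^2(\mu,\nu)\leqslant\|\mu-\nu\|_{TV}$. For probability densities, $\|\mu-\nu\|_{TV}\leqslant2\Hel(\mu,\nu)$, and $\Hel^2$ is subadditive over products.

Let $\mu_k$ be the law of $x_k$, and let
\[
\bar\mu_n=\frac1n\sum_{k=n}^{2n-1}\mu_k .
\]
Then $\|\bar\mu_n-\pi_1\|_{TV}$ is the largest bias, over observables bounded by one, of the MCMC estimator which discards $n$ iterates and averages the next $n$.

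Fix a number $\bar\delta\geqslant2$. For a given scheme, $n_\eps(d,\kappa)$ denotes the smallest $n$ for which some choice of $\gamma>0$ and $\delta\leqslant\bar\delta/\sqrt L$ gives $\|\bar\mu_n-\pi_1\|_{TV}\leqslant\eps$ for all potentials satisfying the assumption below. The tuning may thus depend on $d,m,L,\eps$, but not on the target. The bound on $\delta$ is a stability condition: OBABO diverges on a Gaussian target if $\delta\sqrt L>2$.

\section{Main results}\label{sec:main}

\begin{assu*}[$m,L$]
$U\in\mathcal C^2(\R^d)$ and $mI_d\leqslant\na^2U\leqslant LI_d$, with $0<m\leqslant L$ and $\kappa=L/m$.
\end{assu*}

\subsection{Accelerated convergence of the OBABO chain}

\begin{thm}\label{thm:upper}
There are universal constants $c_0,C_0>0$ with the following property. Under Assumption $(m,L)$, let $\eps\in(0,1)$, $R^2=C_0\big(d\ln(2\kappa)+\ln(1/\eps)\big)$, and
\[
\gamma=\sqrt m,\qquad
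\delta=\frac{c_0}{\sqrt L}\min\Big(\frac{\eps^{4/5}}{\kappa^{1/5}R^{12/5}},\ \frac{\eps}{R^3}\Big),\qquad
n=\Big\lceil\frac{R^2}{\gamma\delta}\Big\rceil .
\]
Then the OBABO chain satisfies $\Hel(\mu_k,\pi_1)\leqslant\eps$ for every $k$ with $n\leqslant k\leqslant2n$. Up to logarithmic factors,
\[
n\ \lesssim\ \kappa^{7/10}d^{11/5}\eps^{-4/5}+\kappa^{1/2}d^{5/2}\eps^{-1}.
\]
\end{thm}

The proof occupies Section~\ref{sec:upper}. As in \cite{Mon}, the dependency on the dimension improves for separable targets.

\begin{cor}
Suppose in addition that $U$ is a sum of functions of one coordinate, in some orthonormal basis which need not be known. Then OBABO reaches Hellinger accuracy $\eps$ in $\kappa^{7/10}(d/\eps^2)^{2/5}+\sqrt{\kappa d}/\eps$ steps, up to logarithmic factors.
\end{cor}

Indeed, the coordinates in this basis are independent one-dimensional chains, and Theorem~\ref{thm:upper} applies to each of them with accuracy $\eps/\sqrt d$.

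\subsection{Equilibrium bias and efficiency}

\begin{thm}\label{thm:bias}
For every splitting scheme there is $\eps_0>0$ with the following property. Take $L=1$, $\delta\leqslant\eps_0$ and $\gamma\leqslant\eps_0\delta^{5/2}$. Then there is $U\in\mathcal C^\infty(\R)$ with $1/4\leqslant U''\leqslant1$ such that
\[
\|\bar\mu_n-\pi_1\|_{TV}\geqslant\eps_0\qquad\text{for all }n\geqslant1/(\eps_0\gamma\delta).
\]
\end{thm}

Letting $n\to\infty$, the same bound holds for the equilibrium of the chain whenever it is ergodic. This is the case for OBABO, since its transition densities are positive and our force is a bounded perturbation of a linear one.

\begin{rmq}
The parameter $m$ in Theorem~\ref{thm:upper} may be replaced by any smaller one. Hence, for $L=1$ and fixed $d$ and $\eps$, every friction $\gamma\leqslant\sqrt m$ allows a time-step $\gamma^{2/5}$, up to powers of $\ln(2/\gamma)$. So the power $5/2$ in Theorem~\ref{thm:bias} is sharp for OBABO.
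\end{rmq}

\begin{thm}\label{thm:lower}
For every splitting scheme and every $\bar\delta$, there are $c,\eps_0>0$ such that
\[
n_\eps(d,\kappa)\ \geqslant\ c\,\kappa^{7/10}\qquad\text{for all }d\geqslant1,\ \kappa\geqslant1,\ \eps\leqslant\eps_0 .
\]
\end{thm}

Theorems~\ref{thm:bias} and~\ref{thm:lower} are proven in Section~\ref{sec:lower}. Together with Theorem~\ref{thm:upper}, they give the announced exponent.

\begin{cor}
For OBABO, for every fixed $d$ and $\eps\leqslant\eps_0$, $\displaystyle\lim_{\kappa\to\infty}\frac{\ln n_\eps(d,\kappa)}{\ln\kappa}=\frac7{10}$.
\end{cor}

\begin{rmq}
The exponent has the following heuristic explanation, with $L=1$. A ripple $\delta^2\cos(x/\delta)$ can be added to a harmonic potential without changing the order of its curvature. If the harmonic period is a whole number of time-steps, the scheme evaluates the ripple at nearly the same $1/\delta$ points during each turn. By square-root cancellation its average over these points is of order $\delta^{5/2}$. This average acts as an additional Hamiltonian which moves mass across energy levels, and it competes with the thermostat when $\delta^{5/2}\approx\gamma$. With $\gamma\approx\kappa^{-1/2}$ this gives $\delta\approx\kappa^{-1/5}$, hence $1/(\gamma\delta)\approx\kappa^{7/10}$ steps.
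\end{rmq}

\subsection{Conclusion and related works}\label{sec:related}

Table~\ref{table} lists bounds for splitting schemes.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Scheme & Setting & Number of steps\\ \hline
\cite{Mon} & OBABO & $(m,L)$ & $\lesssim\kappa^2$\\
\cite{LPW,BR1} & OBABO & $(m,L)$, to its own equilibrium & $\lesssim\kappa$\\
\cite{BR2} & adjusted OBABO & $(m,L)$, $\na^2U$ is $L_H$-Lipschitz & $\lesssim\kappa^{1/2}+L_H^{1/2}\kappa^{3/4}$\\ \hline
Theorem~\ref{thm:upper} & OBABO & $(m,L)$ & $\lesssim\kappa^{7/10}$\\
Theorem~\ref{thm:lower} & any splitting & $(m,L)$ & $\gtrsim\kappa^{7/10}$\\ \hline
\end{tabular}
\caption{Dependency on $\kappa$ for $L=1$ and fixed $d$ and $\eps$, up to logarithms.}\label{table}
\end{table}

The closest works are two papers of Bou-Rabee. Using the heavy-ball cycles of \cite{GTD}, he shows in \cite{BR1} that no tuning of a Strang splitting has a relaxation time $o(\kappa)$ uniformly over initial states. The obstruction consists of traps at very high energy. It does not apply to \eqref{eq:init}, but it is the reason why our proof truncates large velocities and works over a finite horizon. In \cite{BR2} he proves an accelerated entropy decay for unadjusted OBABO with a Lipschitz Hessian, and deduces the bound of Table~\ref{table} for a Metropolis-adjusted variant. He points out that removing this assumption requires cancellations between signed energy errors. Lemma~\ref{lem:work} provides such cancellations.

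Other samplers are faster. The exponent $5/6$ was obtained for a randomized midpoint method in \cite{ACZ}, and exact simulation of \eqref{eq:langevin} needs $\kappa^{2/3}d^{1/3}$ gradients \cite{CCRZ}. Proximal event-driven methods need $\kappa^{1/2}d^{1/4}$ gradients from a warm start \cite{CCLZ,YGC}. Theorem~\ref{thm:lower} shows that no splitting scheme can match the last two exponents. It does not cover random time-steps, Metropolis corrections, or tunings adapted to the target. We do not expect the powers of $d$ in Theorem~\ref{thm:upper} to be optimal.

Several tools are borrowed. Section~\ref{sec:upper} uses the twisted $H^1$ norm of \cite{Her,Vil}, and the corrector of \cite{DMS} with the sharp scaling of \cite{FLL}. It treats the energy error as a work, as in \cite{SCC}, and uses the modified Hamiltonian of the Verlet map \cite{HLW}. The averaging estimate adapts the commutator method of \cite{JLT,AL}. The example of Section~\ref{sec:lower} is a resonantly kicked oscillator \cite{Zas}, and its bias is a form of convection-enhanced diffusion \cite{FP}.

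\section{Study of the OBABO chain}\label{sec:upper}

In this section $L=1$ and the parameters are those of Theorem~\ref{thm:upper}. The letters $c,C$ denote universal positive constants which may change from line to line. We first take $c_0$ small, and then $C_0$ large. In particular $R^2\geqslant Cd$ and $\delta R^3\leqslant c_0$, and a factor $e^{-cR^2}$ absorbs any fixed power of $\kappa^d$, $R$, $1/\delta$ and $1/\eps$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\dd x\,\dd v)$, and $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$.

\subsection{Truncation}

\begin{lem}\label{lem:huber}
There is a $\mathcal C^2$ potential $\tilde U\leqslant U$ with $0\leqslant\na^2\tilde U\leqslant I_d$ and $|\na\tilde U|\leqslant R$, equal to $U$ on an open set $E$. The complement of $E$ has mass at most $e^{-cR^2}$ under $\pi_1$ and under $\tilde\pi_1\propto e^{-\tilde U}$. The Poincar\'e constant of $\tilde\pi_1$ is at most $C/m$.
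\end{lem}

\begin{proof}
Let $\Theta$ be a smooth convex function on $\{|y|<R\}$ which vanishes on $\{|y|\leqslant R/2\}$ and tends to infinity at the boundary. Set $\tilde U=(U^*+\Theta)^*$, where $*$ is the Legendre transform. Then $\na\tilde U=(\na U^*+\na\Theta)^{-1}$. This gives the first claims, with $E=\{|\na U|<R/2\}=\{|\na\tilde U|<R/2\}$.

The inequality $U(x-y)\leqslant U(x)-y\cdot\na U(x)+|y|^2/2$ implies $\int e^{y\cdot\na U}\dd\pi_1\leqslant e^{|y|^2/2}$. Averaging over $y\sim\mathcal N(0,I_d/2)$ gives $\int e^{|\na U|^2/4}\dd\pi_1\leqslant2^{d/2}$. The same holds for $\tilde U$. This bounds the mass of $E^c$, and hence $\|\pi_1-\tilde\pi_1\|_{TV}\leqslant4e^{-cR^2}$. Finally, two log-concave probability measures with $\|\mu-\nu\|_{TV}\leqslant1$ have the same Poincar\'e constant up to a universal factor \cite[Theorems 1.5 and 5.5]{Mil}.
\end{proof}

Until Section~\ref{sec:end}, the symbols $U,H,\pi,\Phi$ refer to $\tilde U$. Set $\psi=\sqrt\pi$ and write densities in the form $\psi g$. Let $\sa=\na_v+v/2$, $N=\sa^*\sa$, and
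\[
D(g)=\|\sa g\|^2,\qquad \cE(g)=\|\na_xg\|^2+D(g)+R^2\|g\|^2 .
\]
All functions $g$ below are real and have $\cE(g)<\infty$. An integration by parts gives $\|\na_vg\|^2+\frac14\|vg\|^2=D(g)+\frac d2\|g\|^2\leqslant\cE(g)$.

Since $v_0$ is an independent standard Gaussian vector, the positions of OBABO have the same law as those of the chain which alternates $\Phi$ and $\mathrm O_1$. One iteration of the latter sends $g$ to $e^{-\sigma N}[(e^{\cW/2}g)\circ\Phi^{-1}]$, where $\cW=H\circ\Phi-H$ is the energy error. With $p=v-\frac\delta2\na U(x)$, expanding the kinetic energies and integrating by parts gives
\begin{equation}\label{eq:W}
\cW=\int_0^\delta\Big(\frac\delta2-t\Big)\,p\cdot\na^2U(x+tp)p\,\dd t+\frac{\delta^2}8\Big(|\na U(x+\delta p)|^2-|\na U(x)|^2\Big).
\end{equation}

We modify this evolution at large velocities. Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $\{|p|\leqslant2R\}$ and to $0$ on $\{|p|\geqslant3R\}$, with $|\na^i\chi|\leqslant CR^{-i}$ for $i\leqslant2$. Set $\chi_1(p)=1-\chi(2p)$ and
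\[
w=\chi(p)\cW-\delta^2\chi_1(p),\qquad \sT g=(e^{w/2}g)\circ\Phi^{-1},\qquad g^+=e^{-\sigma N}\sT g .
\]
Then $w=\cW$ when $|p|\leqslant R$. From \eqref{eq:W} and $\na\cW=(\na\Phi)^T(\na H\circ\Phi)-\na H$,
\begin{equation}\label{eq:w}
|w|\leqslant C\delta^2R^2,\qquad|\na w|\leqslant C\delta R .
\end{equation}

The map $\Phi$ consists of three motions, of durations $\delta/2$, $\delta$ and $\delta/2$. For $\tau\in[0,2\delta]$, let $\Phi_\tau$ be the volume-preserving map obtained by stopping them after a total time $\tau$.

\begin{lem}\label{lem:shift}
If $F\in L^2(\pi)$ is a polynomial of degree at most two in $v$, then
\begin{align}
\big\|\psi\,(F\circ\Phi)\,(e^{(w-\cW)/2}-1)\big\|&\leqslant e^{-cR^2}\|F\|_\pi,\label{eq:tail}\\
\big|\langle\psi\,(F\circ\Phi_\tau-F),g\rangle\big|&\leqslant C\delta R\,\|F\|_\pi\,\cE(g)^{1/2}.\label{eq:shift}
\end{align}
\end{lem}

\begin{proof}
The force is bounded, so $\Phi_\tau$ changes $v$ by at most $\delta R\leqslant1$, and $H$ by at most $C(1+|v|/R)$. Gaussian $L^4$ and $L^2$ norms are equivalent on polynomials of degree two. Hence, for any weight $\omega\geqslant0$ depending on $v$ only, $\int F^2\omega\,\dd\pi\leqslant C\|F\|_\pi^2\|\omega\|_\pi$.

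Change variables by $\Phi$ and take $\omega=e^{C|v|/R}\mathbf 1_{|v|\geqslant R/2}$. This gives \eqref{eq:tail}. The weight $\omega=(R+|v|)^2e^{C|v|/R}$ gives in the same way $\|\psi(F\circ\Phi_\tau)(R+|v|)\|\leqslant CR\|F\|_\pi$. Differentiating $\int F\,(\psi g)\circ\Phi_\tau^{-1}$ in $\tau$, we get
\[
\big|\partial_\tau\langle\psi\,F\circ\Phi_\tau,g\rangle\big|\leqslant C\int|F\circ\Phi_\tau|\,(R+|v|)\,|\na(\psi g)| .
\]
Since $\|\psi^{-1}\na(\psi g)\|\leqslant C\cE(g)^{1/2}$, this proves \eqref{eq:shift}.
\end{proof}

\subsection{Regularization and velocity averaging}

For $t\in[0,\delta]$, let $g_t$ be the function $e^{w/2}g$, transported by the first half-kick and then by the free flight during a time $t$. Let $\hat g(\xi,\zeta)$ be the unitary Fourier transform in $(x,v)$. Set $\lambda(\xi)=1-e^{-\delta^2R^2|\xi|^2/2}$ and
\[
J(g)=\int\frac{\lambda(\xi)|\xi|^2}{(1+|\zeta|)^2}\,|\hat g|^2,\qquad
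\cP(g)=\delta\,\cE(g)+\frac1{\delta R^2}\int_0^\delta J(g_t)\,\dd t .
\]
The next lemma says that the dissipation in velocity controls $\cP$. The factor $1/\delta$ in front of $J$ is the half-derivative gained by velocity averaging.

\begin{lem}\label{lem:reg}
There is a quadratic form $\cQ$ with $0\leqslant\cQ\leqslant C\cE$ such that
\[
\cQ(g^+)\leqslant\cQ(g)-c\,\cP(g)+C\delta\big(D(g)+R^2\|g\|^2\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: first derivatives.} Write $X=\na_xg$ and $Y=\sa g$, and let $X',Y'$ be the same quantities for $\sT g$. We have
\[
(\na\Phi)^{-T}=\begin{pmatrix}I_d+O(\delta^2)&O(\delta)\\-\delta I_d&I_d+O(\delta^2)\end{pmatrix}.
\]
With \eqref{eq:w}, the chain rule gives
\[
X'\circ\Phi=e^{w/2}(X+\delta r_1),\qquad Y'\circ\Phi=e^{w/2}(Y-\delta X+\delta r_2),
\]
where $\|r_1\|+\|r_2\|\leqslant C(\|Y\|+R\|g\|+\delta\|X\|)$. In particular
\begin{equation}\label{eq:DT}
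D(\sT g)\leqslant CD(g)+C\delta^2\cE(g).
\end{equation}
The same computation shows that $\cE\leqslant C\cE(g)$ at all intermediate stages. For $\cQ_0(g)=\|X+Y\|^2+\|Y\|^2$, the term $-\delta X$ contributes $-2\delta\|X\|^2$. By Young's inequality,
\[
\cQ_0(\sT g)\leqslant\cQ_0(g)-\delta\cE(g)+C\delta\big(D(g)+R^2\|g\|^2\big).
\]
Along $e^{-sN}\sT g$, the derivatives are $X_s=e^{-sN}X'$ and $Y_s=e^{-s}e^{-sN}Y'$. Their norms decrease, and
\[
\partial_s\cQ_0=-2D(X_s+Y_s)-2D(Y_s)-2\langle X_s+2Y_s,Y_s\rangle\leqslant-D(X_s)+2\|X'\|\|Y'\| .
\]
Since $\sigma\leqslant\delta$, \eqref{eq:DT} gives
\begin{equation}\label{eq:Q0}
\cQ_0(g^+)\leqslant\cQ_0(g)-\frac\delta2\cE(g)-\int_0^\sigma D(X_s)\,\dd s+C\delta\big(D(g)+R^2\|g\|^2\big).
\end{equation}

\emph{Step 2: averaging.} Let $\mathsf n(\zeta)=\zeta/(1+|\zeta|)$. Its Jacobian matrix is symmetric and lies between $(1+|\zeta|)^{-2}I_d$ and $I_d$. Set
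\[
\cM(g)=\int\lambda(\xi)\,\xi\cdot\mathsf n(\zeta)\,|\hat g|^2 .
\]
Since $\lambda(\xi)\leqslant\delta R|\xi|$, we have $|\cM(g)|\leqslant\delta R\|\na_xg\|^2$. We follow $\cM$ through one iteration.

\emph{Multiplication by $e^{w/2}$.} By \eqref{eq:w}, $\|\na_x(e^{w/2}g-g)\|\leqslant C\delta\cE(g)^{1/2}$. So $\cM$ changes by at most $C\delta^2R\,\cE(g)$.

\emph{Free flight.} Here $\hat g_t(\xi,\zeta)=\hat g_0(\xi,\zeta+t\xi)$. Hence $\partial_t\cM(g_t)\leqslant-J(g_t)$.

\emph{Kicks.} Let $\check g(x,\zeta)$ be the Fourier transform in $v$ only, and $F=\zeta\cdot\na U(x)$. A kick is the flow $\partial_t\check g=iF\check g$. For $h\in\R^d$, put $u=g(\cdot+h,\cdot)-g$ and $\cM_h=\int\xi\cdot\mathsf n(\zeta)|\hat u|^2$. Then $2\cM$ is the mean of $\cM_h$ over $h\sim\mathcal N(0,\delta^2R^2I_d)$. Moreover
\[
\partial_t\check u=iF\check u+i\big(F(\cdot+h)-F\big)\,\check g(\cdot+h),\qquad|\na_xF|\leqslant|\zeta| .
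\]
The first term contributes $\int(\mathsf n\cdot\na_xF)|\check u|^2$ to $\partial_t\cM_h$. Therefore
\[
|\partial_t\cM_h|\leqslant\|\na_vu\|\|u\|+2|h|\,\|\na_xu\|\|\na_vg\|\leqslant6|h|\,\|\na_xg\|\|\na_vg\| .
\]
The mean of $|h|$ is at most $\delta R^2$. So the two half-kicks change $\cM$ by at most $C\delta^2R^2\cE(g)$.

\emph{Thermostat.} For fixed $\xi$, the symbol of $\cM$ is $\delta R|\xi|^2$ times a Fourier multiplier $\mathsf m$ in $v$ which is bounded by $1$ and $1$-Lipschitz. The commutator $[\sa,\mathsf m]=\frac12[v,\mathsf m]$ has norm at most $1/2$. Hence $|\langle Nf,\mathsf mf\rangle|\leqslant C(\|\sa f\|^2+\|f\|^2)$ for functions $f$ of $v$. This gives $|\partial_s\cM|\leqslant C\delta R\,(D(X_s)+\|X_s\|^2)$.

Adding the four contributions,
\[
\cM(g^+)\leqslant\cM(g)-\int_0^\delta J(g_t)\,\dd t+C\delta R^2\Big(\delta\cE(g)+\int_0^\sigma D(X_s)\,\dd s\Big).
\]
By \eqref{eq:Q0}, the form $\cQ=\cQ_0+c_1\cM/(\delta R^2)$ has the required properties for small $c_1$.
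\end{proof}

\subsection{Accumulation of the energy error}

Set
\[
\Sigma(x,v)=\delta^2\chi(v)\Big(\frac1{12}\,v\cdot\na^2U(x)v-\frac1{24}|\na U(x)|^2\Big),\qquad\cS(g)=\int(1+\Sigma)g^2 .
\]
Apart from the cut-off, $H+\Sigma$ is the usual modified Hamiltonian. We have $|\na_v^i\Sigma|\leqslant C\delta^2R^{2-i}$ for $i\leqslant2$, and we never differentiate $\Sigma$ in $x$. The power $5/2$ appears in the following estimate.

\begin{lem}\label{lem:work}
$\cS(g^+)+\sigma D(g^+)\leqslant\cS(g)+C\delta^{5/2}R^4\,\cP(g)$.
\end{lem}

\begin{proof}
Write $\cE=\cE(g)$ and $G=\chi(v)\,v\cdot\na^2U(x)v$. Set
\[
q(t)=\int Gg_t^2,\qquad r(t)=\int\chi|\na U|^2g_t^2,\qquad b(t)=\frac{t(\delta-t)}2-\frac{\delta^2}{12}.
\]
The function $b$ has mean zero on $[0,\delta]$. We have $r'(t)=2\int\chi\,(\na U\cdot\na^2U\,v)\,g_t^2$. Putting the next derivative on $g_t^2$ gives $|r''|\leqslant CR^2\cE$. Finally, $\ell=\int\chi_1g_t^2$ does not depend on $t$.

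\emph{Step 1: the terms which telescope.} By \eqref{eq:W} and \eqref{eq:w}, multiplication by $e^{w/2}$ changes $\cS$ by
\[
\int_0^\delta b'q\,\dd t+\frac{\delta^2}8\big(r(\delta)-r(0)\big)-\delta^2\ell+O(\delta^4R^2\cE).
\]
The free flight changes it by $\frac{\delta^2}{12}(q(\delta)-q(0))-\frac{\delta^2}{24}(r(\delta)-r(0))$. For the kicks, $\chi_1=1$ on the support of $\na\chi$, so
\[
\na U\cdot\na_v\Sigma=\frac{\delta^2}6\chi\,\na U\cdot\na^2U\,v+O(\delta^2R^2)\chi_1 .
\]
By a Taylor expansion in $v$, the two half-kicks change $\cS$ by
\[
-\frac{\delta^3}{24}\big(r'(0)+r'(\delta)\big)+O(\delta^3R^2\ell+\delta^4R^2\cE).
\]
We add these three contributions. The terms in $\ell$ have a non-positive sum. The terms in $r$ give $\frac{\delta^2}{12}\big[r(\delta)-r(0)-\frac\delta2(r'(0)+r'(\delta))\big]=O(\delta^4R^2\cE)$. In the terms in $q$ we integrate by parts, using $b(0)=b(\delta)=-\delta^2/12$. We obtain
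\begin{equation}\label{eq:rem}
\cS(\sT g)-\cS(g)\leqslant-\int_0^\delta bq'\,\dd t+C\delta^4R^2\cE .
\end{equation}

\emph{Step 2: the remainder.} Put $X_t=\na_xg_t$ and $F_t=Gg_tv$, so that $q'(t)=-2\langle F_t,X_t\rangle$. Let $\|f\|_+=\|(1+|\zeta|)\hat f\|$ and $\|f\|_-=\|(1+|\zeta|)^{-1}\hat f\|$. Since $G$ is smooth in $v$ and vanishes for $|v|\geqslant3R$,
\[
\|F_t\|_+\leqslant CR^3\sqrt\cE,\qquad\|v\otimes F_t\|_+\leqslant CR^4\sqrt\cE,\qquad\|F_t-F_{t'}\|\leqslant C\delta R^4\sqrt\cE .
\]
Split $X_t=X_t^{\rm lo}+X_t^{\rm hi}$ at the frequency $|\xi|=1/(\delta R)$. With $J_t=J(g_t)$, the definition of $\lambda$ gives
\[
\|X_t^{\rm hi}\|_-\leqslant C\sqrt{J_t},\qquad\|\na_xX_t^{\rm lo}\|_-\leqslant\frac C{\delta R}\sqrt{J_t}.
\]
Moreover $\partial_tX_t^{\rm lo}=-(v\cdot\na_x)X_t^{\rm lo}$. Now write
\[
q'(t')-q'(t)=2\langle F_t,X_t-X_{t'}\rangle+2\langle F_t-F_{t'},X_{t'}\rangle .
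\]
The duality between $\|\cdot\|_+$ and $\|\cdot\|_-$ gives
\[
|q'(t)-q'(t')|\leqslant CR^3\sqrt\cE\,\Big(\sqrt{J_t}+\sqrt{J_{t'}}+\frac1\delta\int_0^\delta\sqrt{J_s}\,\dd s\Big)+C\delta R^4\cE .
\]
Since $b$ has mean zero and $|b|\leqslant\delta^2$, it follows that
\[
\Big|\int_0^\delta bq'\,\dd t\Big|\leqslant C\delta^2R^3\int_0^\delta\sqrt{\cE J_t}\,\dd t+C\delta^4R^4\cE\leqslant C\delta^{5/2}R^4\cP(g).
\]
In the last step we used $2\sqrt{\cE J_t}\leqslant\delta^{1/2}R\,\big(\cE+J_t/(\delta R^2)\big)$.

\emph{Step 3: the thermostat.} Along $f=e^{-sN}\sT g$,
\[
\partial_s\cS=-2\int(1+\Sigma)|\sa f|^2-2\int f\,\na_v\Sigma\cdot\sa f\leqslant-D(f)+C\delta^4\cE .
\]
Since $D(f)$ is non-increasing in $s$, this and \eqref{eq:rem} conclude the proof.
\end{proof}

\subsection{Relaxation of the positions}

Let $g^\circ=g-\langle g,\psi\rangle\psi$ and $f=g/\psi$. Let $\bar f(x)$ and $j(x)$ be the Gaussian averages in $v$ of $g^\circ/\psi$ and of $vf$. The Gaussian Poincar\'e inequality gives $\|j\|_\pi^2\leqslant\|g^\circ\|^2-\|\bar f\|_\pi^2\leqslant D(g)$.

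Let $u$ be the centered solution of $-\Delta u+\na U\cdot\na u=\bar f$. By Lemma~\ref{lem:huber}, $\|\na u\|_\pi\leqslant C\gamma^{-1}\|\bar f\|_\pi$. By Bochner's formula and convexity, $\|\na^2u\|_\pi\leqslant\|\bar f\|_\pi$ in Hilbert--Schmidt norm. Set
\begin{equation}\label{eq:C}
\cC(g)=\int j\cdot\na u\,\dd\pi_1,\qquad\text{so that}\qquad\gamma|\cC(g)|\leqslant C\|j\|_\pi\|\bar f\|_\pi .
\end{equation}

\begin{lem}\label{lem:dms}
$\cC(g^+)\leqslant\cC(g)-c\delta\|g^\circ\|^2+C\delta D(g)+C\delta^3R^4\cE(g)$.
\end{lem}

\begin{proof}
Let $j'$ be the current associated with $\sT g$. Let $\phi_0$ be the centered function such that $\na\phi_0$ is the orthogonal projection of $j'$ on gradients in $L^2(\pi_1)$. With $\phi=\phi_0+v\cdot\na u$, we have exactly
\[
\cC(\sT g)-\cC(g)=\langle\psi\phi,\sT g-g\rangle .
\]
Put $A=\|j'\|_\pi+\|\bar f\|_\pi$. Then $\|\phi\|_\pi\leqslant CA/\gamma$. Since $\langle\psi\phi,\sT g\rangle=\int\psi\,(\phi\circ\Phi)\,e^{(w-\cW)/2}g$, \eqref{eq:tail} gives
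\[
\cC(\sT g)-\cC(g)=\langle\psi(\phi\circ\Phi-\phi),g\rangle+O(\delta^2A\|g\|).
\]
Let $F_1=v\cdot\na\phi_0+v\cdot\na^2u\,v$ and $F_2=\na U\cdot\na u=\bar f+\Delta u$. Then $\|F_1\|_\pi+\|F_2\|_\pi\leqslant CRA$, and
\[
\phi\circ\Phi-\phi=\int_0^\delta F_1\circ\Phi_{\delta/2+t}\,\dd t-\frac\delta2\big(F_2+F_2\circ\Phi\big).
\]
By \eqref{eq:shift},
\[
\cC(\sT g)-\cC(g)=\delta\int(F_1-F_2)f\,\dd\pi+O\big(\delta^2R^2A\,\cE(g)^{1/2}\big).
\]
The function $v\cdot\na^2u\,v-\Delta u$ is centered in $v$, and its norm is $\sqrt2\|\na^2u\|_\pi$. Hence
\[
\int(F_1-F_2)f\,\dd\pi\leqslant\|j'\|_\pi\|j\|_\pi-\|\bar f\|_\pi^2+\sqrt{2D(g)}\,\|\bar f\|_\pi .
\]
We bound $\|j'\|_\pi^2\leqslant D(\sT g)$ by \eqref{eq:DT}. Young's inequality then gives
\[
\cC(\sT g)-\cC(g)\leqslant-\frac\delta2\|\bar f\|_\pi^2+C\delta D(g)+C\delta^3R^4\cE(g).
\]
Finally $\cC(g^+)=e^{-\sigma}\cC(\sT g)$, and $(1-e^{-\sigma})|\cC(g)|\leqslant C\delta\sqrt{D(g)}\,\|\bar f\|_\pi$ by \eqref{eq:C}. One more use of Young's inequality concludes.
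\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:end}

Let $\alpha=c_3\eps^2/R^2$ and
\[
\cH(g)=\cS(g)-\langle g,\psi\rangle^2+\sigma D(g)+\alpha\gamma\,\cQ(g)+c_2\gamma\,\cC(g).
\]
The small constants $c_2$, $c_3$ and $c_0$ are chosen in this order. The definition of $\delta$ gives
\[
\delta^{5/2}R^4\leqslant\frac{c_0^{5/2}}{c_3}\,\alpha\gamma,\qquad\delta^2R^4\leqslant\frac{c_0^2}{c_3}\,\alpha .
\]
In particular $|\Sigma|\leqslant\alpha$. With \eqref{eq:C}, this yields
\begin{equation}\label{eq:equiv}
\tfrac12\|g^\circ\|^2-\alpha\langle g,\psi\rangle^2\leqslant\cH(g)\leqslant C\big(\|g^\circ\|^2+D(g)+\alpha\cE(g)\big).
\end{equation}

We now add Lemmas~\ref{lem:reg}, \ref{lem:work} and \ref{lem:dms}. The error terms $C\delta^{5/2}R^4\cP$ and $Cc_2\gamma\delta^3R^4\cE$ are absorbed by $-c\alpha\gamma\cP$. The positive multiples of $D(g)$ are absorbed by $-\sigma D(g)$. By \eqref{eq:tail} with $F=1$, the quantity $\langle g,\psi\rangle^2$ changes by at most $e^{-cR^2}\|g\|^2$. Hence
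\[
\cH(g^+)\leqslant\cH(g)-c\sigma\big(\|g^\circ\|^2+D(g)+\alpha\cE(g)\big)+Cc_3\eps^2\sigma\|g\|^2 .
\]
Using \eqref{eq:equiv} and $\|g\|^2=\|g^\circ\|^2+\langle g,\psi\rangle^2$, we get
\begin{equation}\label{eq:lyap}
\cH(g^+)\leqslant(1-c\sigma)\cH(g)+Cc_3\eps^2\sigma\langle g,\psi\rangle^2 ,
\end{equation}
with $c,C$ independent of $c_3$.

From now on we distinguish $U$ from $\tilde U$ again. Let $\rho_k$ be the density after $k$ iterations of the chain alternating $\Phi$ and $\mathrm O_1$ for $\tilde U$, started from \eqref{eq:init}. Put $g^{(0)}=\rho_0/\psi$ and $g^{(k+1)}=(g^{(k)})^+\geqslant0$. By Lemma~\ref{lem:huber}, $\int e^{-\tilde U}\leqslant2\int e^{-U}$. Since $\tilde U\leqslant U$, this gives $\rho_0\leqslant2\kappa^{d/2}\tilde\pi$. Also $\sa g^{(0)}=0$ and $|\na_xg^{(0)}|\leqslant(|x-x_\star|+R)g^{(0)}$. So $\cH(g^{(0)})\leqslant B:=CR^2\kappa^{d/2}$.

As long as $\langle g^{(i)},\psi\rangle\leqslant2$ for $i\leqslant k$, \eqref{eq:equiv} and \eqref{eq:lyap} give
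\begin{equation}\label{eq:decay}
\|(g^{(k)})^\circ\|^2\leqslant2(1-c\sigma)^kB+Cc_3\eps^2 .
\end{equation}
A Markov operator contracts $L^1$. Therefore \eqref{eq:tail} with $F=1$ gives, for $k<2n$,
\[
\|\rho_{k+1}-\psi g^{(k+1)}\|_{L^1}\leqslant e^{-cR^2}\sum_{i\leqslant k}\|g^{(i)}\|\leqslant Cn\sqrt B\,e^{-cR^2}\leqslant e^{-cR^2/2}.
\]
In particular the mass of $\psi g^{(k+1)}$ is within $e^{-cR^2/2}$ of one. By induction, these bounds hold up to time $2n$.

For $n\leqslant k\leqslant2n$ we have $\sigma k\geqslant R^2$. So \eqref{eq:decay} gives $\|g^{(k)}-\psi\|\leqslant\eps/2$ if $c_3$ is small. Since $|\sqrt f-1|\leqslant|f-1|$, we get $\Hel(\psi g^{(k)},\tilde\pi)\leqslant\eps/2$.

Finally, drive the chains for $U$ and $\tilde U$ by the same noise. They coincide as long as the second one stays in $E$. The probability that it leaves $E$ within $2n$ steps is at most
\[
\sum_{k\leqslant2n}\Big(\|\rho_k-\psi g^{(k)}\|_{L^1}+\|g^{(k)}\|\,\tilde\pi_1(E^c)^{1/2}\Big)\leqslant e^{-cR^2}.
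\]
Together with $\|\pi_1-\tilde\pi_1\|_{TV}\leqslant4e^{-cR^2}$ and the triangle inequality, this gives $\Hel(\mu_k,\pi_1)\leqslant\eps/2+Ce^{-cR^2}\leqslant\eps$.\qed

\section{Bias analysis}\label{sec:lower}

Fix a splitting scheme, and take $d=L=1$. We argue along sequences of parameters. Until Section~\ref{sec:eff} these satisfy
\begin{equation}\label{eq:regime}
\delta\to0,\qquad\gamma=o(\delta^{5/2}).
\end{equation}
The constants $c,C$ now depend on the scheme, but not on the amplitude $\alpha$ introduced below. The norm $\|\cdot\|$ is that of $L^2(\R^2)$.

\subsection{A resonant potential}

For the potential $\omega^2x^2/2$, the steps A and B of one iteration compose to a matrix
\[
M=I+\delta\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix}+O(\delta^2).
\]
Its determinant is one, so $\operatorname{tr}M=2-\delta^2\omega^2+O(\delta^3)$. Let $K=\lceil2\pi\sqrt2/\delta\rceil$ and $\theta=2\pi/K$. By continuity we can choose $\omega^2=1/2+O(\delta)$ such that $\operatorname{tr}M=2\cos\theta$.

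We use the linear coordinates $z=(y,p)$ defined by $y=\omega x$ and $y\circ M=y\cos\theta+p\sin\theta$. Then $p=v+O(\delta)|z|$. By the Cayley--Hamilton theorem, $M$ is a rotation of angle $\theta$ in these coordinates. Note that $\sigma=o(K^{-7/2})$.

Let $b_i$ be the coefficients of the steps B. Let $t_i$ be the sum of the coefficients of the steps A which precede the $i$-th one. Since $\sum b_i=1$, Dirichlet's approximation theorem gives an integer $j\geqslant1$ with
\begin{equation}\label{eq:alias}
\sum_ib_ie^{-2\pi\mathrm i\,jt_i}\neq0 .
\end{equation}
For OBABO one can take $j=1$. Fix a non-zero smooth function $\chi$ supported in $[1,2]$, and set
\begin{equation}\label{eq:pot}
W(y)=K^{-2}\chi(y)\cos(jKy),\qquad U(x)=\frac{\omega^2x^2}2+\alpha W(\omega x).
\end{equation}
For $\alpha$ small, $1/4\leqslant U''\leqslant1$ and $x_\star=0$. Under $\pi_1$, the law of $y$ tends to $\mathcal N(0,1)$.

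\begin{prop}\label{prop:res}
There is $\alpha>0$ with the following property. Assume \eqref{eq:regime} and $n\sigma\to\infty$. Start the chain from $\mathcal N(0,s)\otimes\mathcal N(0,1)$, where $s\leqslant1$ and $s^{-3/2}\leqslant n\sigma$. Then $\|\bar\mu_n-\pi_1\|_{TV}$ does not tend to $0$ for the potential \eqref{eq:pot}.
\end{prop}

Theorem~\ref{thm:bias} follows with $s=1$: if it failed for every $\eps_0$, we would get a sequence contradicting the proposition. In Sections~\ref{sec:regular} and~\ref{sec:test} we prove the proposition by contradiction, assuming $\|\bar\mu_n-\pi_1\|_{TV}\to0$.

Write each step B as a linear kick followed by a kick from the perturbation. Then move all the linear kicks and the steps A to the end of the iteration. These are linear maps of determinant one, of the form $I+O(\delta)$. The action of one iteration on densities of $z$ becomes
\[
\sP u=(\mathsf E_q\cdots\mathsf E_1u)\circ M^{-1},
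\]
where each factor $\mathsf E$ is of one of two kinds. We write $\{f,g\}=\partial_yf\partial_pg-\partial_pf\partial_yg$.
\begin{itemize}
\item A kick $\exp(\beta b_i\{W(\ell_i\cdot z),\cdot\})$, with $\ell_i=(1,t_i\theta)+O(\theta^2)$ and $\beta=\alpha\theta(1+O(\theta))$.
\item A thermostat $e^{o\sigma\mathsf F}$, where $\mathsf Fu=\partial_e(\partial_eu+(e'\cdot z)u)$. Here $e$ and $e'$ are vectors of the form $(0,1)+O(\theta)$, with $e\cdot e'=1$.
\end{itemize}

\subsection{The averaged law is close to a Gaussian in $H^1$}\label{sec:regular}

Set $\cQ_1(u)=\|\partial_yu+\partial_pu\|^2+\|\partial_pu\|^2$.

\begin{lem}
For $\alpha$ small and $u\in H^1(\R^2)$,
\begin{align}
\|\sP u\|^2+2\sigma\|\partial_p\sP u\|^2&\leqslant e^\sigma\|u\|^2+C\sigma\theta\|\na u\|^2,\label{eq:L2}\\
\cQ_1(\sP u)&\leqslant\cQ_1(u)-\frac\theta2\|\na u\|^2+C\theta\|\partial_pu\|^2.\label{eq:H1}
\end{align}
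\end{lem}

\begin{proof}
A kick is unitary, and changes the norm of a directional derivative by at most $C\beta\|\na u\|$. A thermostat is a linear change of variables $I+O(\sigma)$, followed by a convolution with a probability measure. So it increases such a norm by at most $C\sigma\|\na u\|$. The rotation changes it by at most $C\theta\|\na u\|$.

Along a thermostat, $\partial_t\|u_t\|^2=\|u_t\|^2-2\|\partial_eu_t\|^2$. By the previous bounds, $\|\partial_eu_t\|^2\geqslant\|\partial_p\sP u\|^2-C\theta\|\na u\|^2$. The total duration of the thermostats is $\sigma$, and \eqref{eq:L2} follows.

Along the rotation, the derivative of $\cQ_1$ is
\[
-2\|\partial_yu\|^2-2\langle\partial_yu,\partial_pu\rangle+2\|\partial_pu\|^2\leqslant-\|\na u\|^2+4\|\partial_pu\|^2 .
\]
The other factors add at most $(C\alpha+o(1))\theta\|\na u\|^2$. This proves \eqref{eq:H1}.
\end{proof}

Let $\rho_k$ be the density of $z_k$, let $\bar\rho=\frac1n\sum_{k=n}^{2n-1}\rho_k$, and let $\Gamma$ be the standard Gaussian density on $\R^2$. The average is almost invariant: $\sP\bar\rho=\bar\rho+r$, with $r=(\rho_{2n}-\rho_n)/n$.

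\begin{lem}\label{lem:close}
We have $\|\bar\rho\|_{H^1}\leqslant C$, $\|r\|=o(\sigma)$ and $\|\na(\bar\rho-\Gamma)\|\leqslant C\alpha+o(1)$.
\end{lem}

\begin{proof}
\emph{A priori bounds.} Let $y_k=\|\rho_k\|^2+2\sigma\|\partial_p\rho_k\|^2+c_1\sigma\theta^{-1}\cQ_1(\rho_k)$, with $c_1$ small. We combine \eqref{eq:L2} and \eqref{eq:H1} with Nash's inequality, which reads $\|\rho\|^2\leqslant C\|\na\rho\|$ for a probability density on $\R^2$. This gives
\[
y_{k+1}\leqslant y_k-c\sigma\big(y_k+\|\na\rho_k\|^2\big)+C\sigma .
\]
Since $y_0\leqslant Cs^{-3/2}\leqslant Cn\sigma$, we get $y_k\leqslant C$ for $k\geqslant n$. Summing over $n\leqslant k<2n$ then gives $\|\bar\rho\|_{H^1}\leqslant C$. Moreover $\|r\|\leqslant C/n=o(\sigma)$ and $\|\na r\|\leqslant C\sqrt{\theta/\sigma}/n=o(\theta)$.

\emph{Convergence in $L^2$.} Run the chain from a point $Z_0=(Y_0,P_0)$ with law $\bar\rho$. For $k\leqslant K$, the law of $Z_k$ is within $2K/n=o(1)$ of $\bar\rho$ in total variation. So the law of its first coordinate $Y_k$ tends to $\mathcal N(0,1)$. During these steps, the kicks move the point by $O(1/K)$, the friction by $O(K\sigma)(1+|Z_0|)$, and the noise by $O(\sqrt{K\sigma})$ in probability. Hence
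\[
Y_k=Y_0\cos k\theta+P_0\sin k\theta+o(1)(1+|Z_0|)\quad\text{in probability.}
\]
Taking $k\theta\to\pi/2$ shows that $Z_0$ is tight. Taking other angles shows that all its projections are asymptotically standard Gaussian. So the Fourier transform of $\bar\rho$ converges to that of $\Gamma$, locally uniformly. The $H^1$ bound controls the high frequencies, and thus $\|\bar\rho-\Gamma\|\to0$.

\emph{Derivatives.} Apply \eqref{eq:L2} to $\bar\rho$ and divide by $\sigma$. We get
\[
2\|\partial_p\bar\rho\|^2\leqslant\|\bar\rho\|^2+o(1)=\|\Gamma\|^2+o(1)=2\|\partial_p\Gamma\|^2+o(1).
\]
Since $\partial_p\bar\rho$ converges weakly to $\partial_p\Gamma$, the function $u=\bar\rho-\Gamma$ satisfies $\|\partial_pu\|\to0$.

Next, $u=\sP u+(\sP\Gamma-\Gamma)-r$. The rotation preserves $\Gamma$, and $W'$ and $W''$ are bounded, so $\|\na(\sP\Gamma-\Gamma)\|\leqslant C(\beta+\sigma)$. By \eqref{eq:H1},
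\[
\cQ_1(u)\leqslant\cQ_1(u)-\frac\theta2\|\na u\|^2+C\alpha\theta\|\na u\|+o(\theta).
\]
This is the last claim.
\end{proof}

\subsection{The resonance forces oscillations}\label{sec:test}

We now show that an almost invariant density cannot be this close to $\Gamma$. Set
\[
W_0(z)=\sum_ib_iW(\ell_i\cdot z),\qquad\overline W=\frac1K\sum_{k<K}W_0\circ M^k,\qquad S=-\frac1K\sum_{l<K}\sum_{k<l}(W_0-\overline W)\circ M^k .
\]
Since $M^K=I$, we have $\overline W\circ M=\overline W$ and $S\circ M=S+W_0-\overline W$. We use polar coordinates $(\varrho,\vartheta)$, so that $\partial_\vartheta=y\partial_p-p\partial_y$.

\begin{lem}\label{lem:osc}
On $\{|z|\leqslant4\}$ and for $i\leqslant4$, $|\na^i\overline W|\leqslant CK^{i-5/2}$ and $|\na^iS|\leqslant CK^{i-3/2}$. Moreover $\int_{|z|\leqslant3}(\partial_\vartheta\overline W)^2\geqslant cK^{-3}$.
\end{lem}

\begin{proof}
A derivative of order $i$ of a partial sum $\sum_{k<l}W_0\circ M^k$, with $l\leqslant K$, is $K^{i-2}$ times a bounded number of sums $\sum_kA_ke^{\pm\mathrm iF(k)}$. Here $F(k)=jK\,\ell\cdot M^kz$, where $\ell$ is one of the $\ell_i$. The amplitudes $A_k$ are bounded, have bounded total variation, and vanish unless $\ell\cdot M^kz\in[1,2]$. This condition defines at most three intervals, on which $|F''|=\theta^2|F|\asymp1/K$.

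Van der Corput's test \cite[Theorem 2.2]{GK} states that $|\sum_{k\in I}e^{\mathrm iF(k)}|\leqslant C(|I|\lambda^{1/2}+\lambda^{-1/2})$ when $|F''|\asymp\lambda$ on an interval $I$. With a summation by parts, each of our sums is $O(K^{1/2})$. This gives the upper bounds.

Let $\nu=jK$. The $\nu$-th Fourier coefficient of $\vartheta\mapsto W(\varrho\cos\vartheta)$ is
\[
w(\varrho)=\frac{1}{2\pi K^2}\,\mathrm{Re}\int_{-\pi}^{\pi}\chi(\varrho\cos\vartheta)\,e^{\mathrm i\nu(\varrho\cos\vartheta+\vartheta)}\,\dd\vartheta .
\]
The only possible stationary point on the support has $\varrho\sin\vartheta=1$ and $\varrho\cos\vartheta=\eta:=\sqrt{\varrho^2-1}$. The second derivative of the phase there is $-\eta$. By stationary phase \cite[Theorem 7.7.5]{Hor}, uniformly for $\varrho$ in compact subsets of $(1,\infty)$,
\[
w(\varrho)=\frac{\chi(\eta)}{K^2\sqrt{2\pi\nu\eta}}\cos\Big(\nu\big(\eta+\arcsin(1/\varrho)\big)-\frac\pi4\Big)+O(K^{-7/2}).
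\]
The derivative of $\eta+\arcsin(1/\varrho)$ is $\eta/\varrho\neq0$. Hence $\int_{\sqrt2}^{\sqrt5}w^2\,\dd\varrho\geqslant cK^{-5}$.

The vector $\ell_i$ has length $1+O(K^{-2})$ and angle $t_i\theta+O(K^{-2})$. Since $\nu$ is a multiple of $K$, the $\nu$-th coefficient of $\overline W$ equals that of $W_0$, which is
\[
w(\varrho)\sum_ib_ie^{-2\pi\mathrm i\,jt_i}+O(K^{-7/2}).
\]
We conclude with \eqref{eq:alias} and Parseval's identity, since $\partial_\vartheta$ multiplies this coefficient by $\mathrm i\nu$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:res}]
Let $\chi_2\geqslant0$ be smooth, radial, equal to $1$ on $\{|z|\leqslant3\}$ and supported in $\{|z|\leqslant4\}$. Set
\[
\phi=K^{1/2}\chi_2\,\partial_\vartheta\overline W,\qquad\Psi=\phi+\beta\{S,\phi\},\qquad\Psi_1=\Psi\circ M=\Psi+\beta\{W_0-\overline W,\phi\},
\]
where we used $\phi\circ M=\phi$. By Lemma~\ref{lem:osc},
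\[
|\na^i\phi|+|\na^i\Psi_1|\leqslant CK^{i-1}\quad(i\leqslant2),\qquad|\Psi_1-\phi|\leqslant C\beta K^{-1/2}.
\]

We compute $\langle\Psi,\sP\bar\rho\rangle=\langle\Psi_1,\mathsf E_q\cdots\mathsf E_1\bar\rho\rangle$. All intermediate densities $\rho$ are bounded in $H^1$. If $F$ is supported in $\{|z|\leqslant4\}$, a thermostat changes $\langle F,\rho\rangle$ by $O(\sigma\|F\|_{H^1})$. Since $|W'|\leqslant C/K$, a kick changes it by $O(\beta K^{-1}\|F\|)$.

The $i$-th kick changes $\langle\Psi_1,\rho\rangle$ by $-\beta b_i$ times the mean of $\langle F_i,\rho\rangle$ along the kick, where $F_i=\{W(\ell_i\cdot z),\Psi_1\}$. We have $\|F_i\|\leqslant C/K$ and $\|F_i\|_{H^1}\leqslant C$. So replacing $\rho$ by $\bar\rho$ in this mean costs $O(\beta\sigma+\beta^2K^{-2})$. Altogether,
\[
\langle\Psi,r\rangle=\beta\langle\{W_0-\overline W,\phi\},\bar\rho\rangle+\beta\langle\Psi_1,\{W_0,\bar\rho\}\rangle+o(K^{-7/2}).
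\]
Replacing $\Psi_1$ by $\phi$ in the second term costs at most $C\beta^2K^{-3/2}$. After this, the two terms containing $W_0$ cancel by an integration by parts. The left-hand side is $o(K^{-7/2})$ by Lemma~\ref{lem:close}. Dividing by $\beta\asymp\alpha/K$, we obtain
\[
|\langle\phi,\{\overline W,\bar\rho\}\rangle|\leqslant(C\alpha+o(1))K^{-5/2}.
\]
On the other hand, $\{\overline W,\Gamma\}=\Gamma\,\partial_\vartheta\overline W$. Lemmas~\ref{lem:close} and~\ref{lem:osc} give
\[
\langle\phi,\{\overline W,\bar\rho\}\rangle\geqslant K^{1/2}\int\chi_2\Gamma\,(\partial_\vartheta\overline W)^2-CK^{-5/2}\|\na(\bar\rho-\Gamma)\|\geqslant(c-C\alpha-o(1))K^{-5/2}.
\]
The two bounds are incompatible if $\alpha$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:eff}

Suppose that the theorem fails. Then there is a sequence of parameters with $L=1$, $\delta\leqslant\bar\delta$ and $n=o(\kappa^{7/10})$, along which $\|\bar\mu_n-\pi_1\|_{TV}\to0$ uniformly over the class. In particular $\kappa\to\infty$. By considering potentials $U(x^1)+\frac12\sum_{i\geqslant2}(x^i)^2$, we may assume $d=1$.

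\emph{Step 1: a slow Gaussian forces $\gamma=o(\delta^{5/2})$.} Take $U=mx^2/2$ and let $\tau=\min(n,\max(1,1/\sigma))$. Let $\mathcal X$ be the largest $L^2$ norm of the position over all the elementary steps of the first $2n$ iterations. The velocity is a sum of two parts. The first comes from $v_0$ and the thermostats. It has variance one, and its correlation across $l$ iterations is at most $e^{-\sigma(l-1)_+}$. The second comes from the force, and has norm at most $Cm\delta\tau\mathcal X$. Therefore
\[
\mathcal X\leqslant1+C\delta\sqrt{n\tau}+Cm\delta^2n\tau\,\mathcal X .
\]
If $m\delta^2n\tau\to0$ along a subsequence, then $\sqrt m\,\mathcal X\to0$. This is impossible, since the target has variance $1/m$. Hence $\delta^2n\tau\geqslant c\kappa$.

As $n=o(\kappa)$ and $\delta$ is bounded, we get $\tau\to\infty$, so $\tau\leqslant\min(n,1/\sigma)$. The simulated time $t=n\delta$ thus satisfies $t\geqslant c\sqrt\kappa$ and $t\geqslant c\kappa\gamma$. Consequently
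\[
\frac\gamma{\delta^{5/2}}=\frac{\gamma\,n^{5/2}}{t^{5/2}}\leqslant\frac{Cn^{5/2}}{\kappa\,t^{3/2}}\leqslant\frac{Cn^{5/2}}{\kappa^{7/4}}\longrightarrow0 .
\]

\emph{Step 2: rescaling.} Restrict the class to the potentials with $s/4\leqslant U''\leqslant s$, where $4m\leqslant s\leqslant1$, and rescale it to $L=1$. The parameters become $\delta\sqrt s$ and $\gamma/\sqrt s$, the initial position has variance $s$, and $\sigma$ is unchanged. If $s\to0$ slowly enough, the new parameters satisfy \eqref{eq:regime}, and $K=o(n)$.

\emph{Step 3: a fast Gaussian forces $n\sigma\to\infty$.} Suppose that $n\sigma$ is bounded along a subsequence, and take $\alpha=0$ in \eqref{eq:pot}. The chain is linear, with a matrix $T=M+O(\sigma)$. Its covariance follows an affine recursion which sends $I$ to $I+O(\sigma\theta)$. The initial covariance is $\operatorname{diag}(0,1)+o(1)$. Hence, uniformly in $k\leqslant2n$, the variance of the coordinate $y$ at step $k$ is $1-h_k^2+o(1)$, where $h_k$ is the first coordinate of $T^k(1,0)$.

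The vector $T^k(1,0)$ has norm at least $e^{-Cn\sigma}$. Since $K\sigma\to0$, it follows the rotation $M$ up to $o(1)$ during any $K$ consecutive steps. So the average of $h_k^2$ over $n\leqslant k<2n$ stays away from zero. The second moment of $y$ under $\bar\mu_n$ then stays below a constant smaller than one. This contradicts convergence to $\mathcal N(0,1)$.

\emph{Step 4: conclusion.} Since $n\sigma\to\infty$, we can let $s\to0$ still more slowly, so that $s^{-3/2}\leqslant n\sigma$. Proposition~\ref{prop:res} then gives a potential in the class for which the error does not tend to zero. This is a contradiction.\qed

\begin{thebibliography}{99}\small

\bibitem{ACZ} J.~M. Altschuler, S.~Chewi and M.~S. Zhang. Shifted composition IV: toward ballistic acceleration for log-concave sampling. Preprint, 2025.

\bibitem{AL} D.~Ars\'enio and N.~Lerner. An energy method for averaging lemmas. arXiv:2006.16058, 2020.

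\bibitem{BR1} N.~Bou-Rabee. Provable non-acceleration of standard Strang splittings of kinetic Langevin dynamics. arXiv:2608.25279, 2026.

\bibitem{BR2} N.~Bou-Rabee. Persistence pays: square-root condition-number dependence for Metropolis-adjusted kinetic Langevin Monte Carlo with a non-reversibly updated accept/reject uniform. arXiv:2610.35781, 2026.

\bibitem{BP} G.~Bussi and M.~Parrinello. Accurate sampling using Langevin dynamics. \emph{Phys. Rev. E}, 75:056707, 2007.

\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S. Zhang. Accelerated high-accuracy sampling from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905, 2026.

\bibitem{CCRZ} F.~Chen, S.~Chewi, A.~Rakhlin and M.~S. Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022, 2026.

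\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

\bibitem{FLL} Z.~Fan, B.~Li and J.~Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068, 2026.

\bibitem{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.}, 54:333--408, 1994.

\bibitem{GTD} B.~Goujaud, A.~Taylor and A.~Dieuleveut. Provable non-accelerations of the heavy-ball method. \emph{Math. Program.}, 2025.

\bibitem{GLMM} N.~Gouraud, P.~Le Bris, A.~Majka and P.~Monmarch\'e. HMC and underdamped Langevin united in the unadjusted convex smooth case. \emph{SIAM/ASA J. Uncertain. Quantif.}, 13, 2025.

\bibitem{GK} S.~W. Graham and G.~Kolesnik. \emph{Van der Corput's Method of Exponential Sums}. Cambridge University Press, 1991.

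\bibitem{HLW} E.~Hairer, C.~Lubich and G.~Wanner. \emph{Geometric Numerical Integration}. Springer, second edition, 2006.

\bibitem{Her} F.~H\'erau. Short and long time behavior of the Fokker--Planck equation in a confining potential and applications. \emph{J. Funct. Anal.}, 244:95--118, 2007.

\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, second edition, 1990.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E.~Tadmor. Commutator method for averaging lemmas. arXiv:2003.05047, 2020.

\bibitem{LM} B.~Leimkuhler and C.~Matthews. Rational construction of stochastic numerical methods for molecular sampling. \emph{Appl. Math. Res. Express}, 2013(1):34--56.

\bibitem{LPW} B.~Leimkuhler, D.~Paulin and P.~A. Whalley. Contraction and convergence rates for discretized kinetic Langevin dynamics. \emph{SIAM J. Numer. Anal.}, 62, 2024.

\bibitem{Lu} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933, 2026.

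\bibitem{Ma} Y.-A. Ma, N.~S. Chatterji, X.~Cheng, N.~Flammarion, P.~L. Bartlett and M.~I. Jordan. Is there an analog of Nesterov acceleration for gradient-based MCMC? \emph{Bernoulli}, 27:1942--1992, 2021.

\bibitem{Mil} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.}, 177:1--43, 2009.

\bibitem{Mon} P.~Monmarch\'e. High-dimensional MCMC with a standard splitting scheme for the underdamped Langevin diffusion. \emph{Electron. J. Stat.}, 15:4117--4166, 2021.

\bibitem{SCC} D.~A. Sivak, J.~D. Chodera and G.~E. Crooks. Using nonequilibrium fluctuation theorems to understand and correct errors in equilibrium and nonequilibrium simulations of discrete Langevin dynamics. \emph{Phys. Rev. X}, 3:011007, 2013.

\bibitem{Vil} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\bibitem{YGC} B.~Yuan, W.~Guo and Y.~Chen. Reflected proximal dynamics for accelerated high-accuracy log-concave sampling and beyond. arXiv:2610.16248, 2026.

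\bibitem{Zas} G.~M. Zaslavsky, R.~Z. Sagdeev, D.~A. Usikov and A.~A. Chernikov. \emph{Weak Chaos and Quasi-Regular Patterns}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
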